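\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}

\renewcommand*{\mod}{\mathrm{mod}\,}
\newcommand{\ind}{\mathrm{ind}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{cor}[thm]{\sc Corollary}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}

\title{\large A SHORT PROOF OF THE CLASSIFICATION OF MODULES\\ NOT LYING ON SHORT CHAINS}
\author{Claude}
\date{Autonomous unpublished manuscript}

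\begin{document}
\maketitle

\begin{abstract}
\noindent Jaworska, Malicki and Skowro\'nski proved that a module over an artin algebra which is not the middle of a short chain is the image of an injective module over a hereditary algebra under a tilting functor. We prove this theorem using only almost split sequences and two basic results on tilting modules.
\end{abstract}

\section{\normalsize Introduction}

In this paper all algebras are artin algebras over a commutative artin ring $R$, and all modules are finitely generated. Given an algebra $A$, we write $\mod A$ for the category of right $A$-modules, $\ind A$ for its full subcategory of indecomposable modules, and $K_0(A)$ for the Grothendieck group. The standard duality is denoted by $D$, and the Auslander-Reiten translations $D\mathrm{Tr}$ and $\mathrm{Tr}D$ by $\tau_A$ and $\tau_A^-$. A module $M$ is faithful if its annihilator $\ann_A(M)$ is zero, and sincere if all simple modules are among its composition factors.

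Following \cite{AR}, \cite{RSS}, a module $M$ is the middle of a short chain if there is $X$ in $\ind A$ with $\Hom_A(X,M)\neq 0$ and $\Hom_A(M,\tau_AX)\neq 0$. A module $T$ is a partial tilting module if $\pd_AT\leq 1$ and $\Ext^1_A(T,T)=0$. It is a tilting module if, in addition, it has as many isomorphism classes of indecomposable direct summands as the rank of $K_0(A)$. The endomorphism algebras of tilting modules over hereditary algebras are the tilted algebras \cite{Bon}, \cite{HRi1}.

Our aim is to give a short and elementary proof of the following theorem of A.~Jaworska, P.~Malicki and A.~Skowro\'nski \cite[Theorem 1.1]{JMS2}.

\begin{thm}\label{main}
Assume that a module $M$ over an algebra $A$ is not the middle of a short chain. Then one can find a hereditary algebra $H$, a tilting $H$-module $T$ and an injective $H$-module $I$ such that
\begin{enumerate}
\item[\rm(i)] $B=\End_H(T)$ is a quotient algebra of $A$;
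\item[\rm(ii)] $M\cong\Hom_H(T,I)$ as right $B$-modules.
\end{enumerate}
For $M\neq 0$, one may take $B=A/\ann_A(M)$.
\end{thm}

The theorem has two consequences, also due to these authors. The first is \cite[Corollary 1.2]{JMS2}. The second is the hard implication of \cite[Theorem 1]{JMS1}, and answers a question of I.~Reiten, A.~Skowro\'nski and S.~O.~Smal{\o} \cite[Section 3]{RSS}.

\begin{cor}\label{cor1}
If an $A$-module $M$ is not the middle of a short chain, then the algebra $\End_A(M)$ is hereditary.
\end{cor}

\begin{cor}\label{cor2}
If some sincere $A$-module is not the middle of a short chain, then the algebra $A$ is tilted.
\end{cor}

The only earlier proof of Theorem \ref{main} known to us is the original one, and it takes Corollary \ref{cor2} as its starting point. That result is obtained in \cite{JMS1} from the classification of quasitilted algebras \cite{HRe} and the representation theory of those of canonical type \cite{LS}. The module $M$ is then located in a connecting component, using the structure of the Auslander-Reiten quivers of tame and wild tilted algebras (\cite{Bae}, \cite{K} and further work). Finally, a section through its summands is built by a combinatorial argument.

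None of this is needed below. We pass to $B=A/\ann_A(M)$ and consider the class
\[
\cP_M=\{Z\in\ind B\mid \Hom_B(X,Z)=0 \text{ or } \Hom_B(M,\tau_BX)=0, \text{ for each } X\in\ind B\}.
\]
The hypothesis says that $\cP_M$ contains the indecomposable summands of $M$. One induction on length shows that $\cP_M$ is closed under predecessors (Proposition \ref{key}). It follows that the modules in $\cP_M\setminus\tau_B\cP_M$ add up to a tilting module $S$ with hereditary endomorphism algebra and with $M$ in $\add S$. We then take $T=D(S)$.

The techniques have precedents. Proposition \ref{key} is a relative version of a theorem of I.~Assem, F.~U.~Coelho, M.~Lanzilotta, D.~Smith and S.~Trepode \cite[Theorem 1.1]{ACLST} on the left part of a module category, which is its special case $M=D(B)$. Its proof adapts the method of shortening paths of D.~Happel, I.~Reiten and S.~O.~Smal{\o} \cite[Chapter II]{HRS}, and the treatment of zero compositions by D.~Happel and C.~M.~Ringel \cite{HRi2}. The construction of a slice from the last modules of a class closed under predecessors is familiar from \cite{Ri}, \cite{Bak}, \cite{ACT}. Proposition \ref{crit} is a form of the criterion of S.~Liu \cite{L1} and A.~Skowro\'nski \cite{S}; the closest version is in \cite{L2}. Our contribution is the observation that the short chain condition produces a class to which these methods apply directly.

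Section 2 contains the induction, and Section 3 the required facts on tilting modules. The theorem and its corollaries are proved in Section 4, and Section 5 gives two examples. Apart from elementary module theory, we use without proof only the facts (F1)--(F4) below and Theorem \ref{tilt}. General references are \cite{ASS}, \cite{ARS}, \cite{CF}.

\section{\normalsize Preliminaries on module categories}

Let $A$ be an algebra. For a module $M$, we write $\add M$ for the class of direct summands of the modules $M^r$, and $\Gen M$ for the class of their factor modules. The Jacobson radical of $\mod A$ is denoted by $\rad_A$. The symbols $\overline{\Hom}_A$ and $\underline{\Hom}_A$ stand for homomorphisms modulo those factoring through injective and projective modules, respectively. We recall the following standard facts (see \cite{AR3}, \cite{ARS}, \cite{ASS}).
\begin{itemize}
\item[(F1)] $\Ext^1_A(X,Y)\cong D\overline{\Hom}_A(Y,\tau_AX)\cong D\underline{\Hom}_A(\tau_A^-Y,X)$ for all modules $X$, $Y$. The translations $\tau_A$ and $\tau_A^-$ give mutually inverse bijections between the isomorphism classes of nonprojective and of noninjective indecomposable modules.
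\item[(F2)] $\pd_AX\leq 1$ if and only if $\Hom_A(D(A),\tau_AX)=0$. In this case $\Ext^1_A(X,Y)\cong D\Hom_A(Y,\tau_AX)$ for all $Y$.
\item[(F3)] Each $Z$ in $\ind A$ has a minimal right almost split homomorphism $E\to Z$. Its kernel is $\tau_AZ$ (zero for $Z$ projective), the induced map $\Hom_A(X,E)\to\Hom_A(X,Z)$ has image $\rad_A(X,Z)$ for every $X$, and each indecomposable summand of $E$ has an irreducible homomorphism to $Z$. If $L$ is in $\ind A$ and there is an irreducible homomorphism $\tau_AL\to Z$, then there is one $Z\to L$.
\item[(F4)] If $M$ is faithful, then $A_A$ embeds in some $M^r$, and $D(A)$ belongs to $\Gen M$.
\end{itemize}

The next lemma is due to M.~Auslander and S.~O.~Smal{\o} \cite[Proposition 5.8]{AS}.

\begin{lem}\label{AS}
For $A$-modules $M$ and $X$, we have $\Hom_A(M,\tau_AX)=0$ if and only if $\Ext^1_A(X,N)=0$ for all $N$ in $\Gen M$.
\end{lem}

\begin{proof}
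If $\Hom_A(M,\tau_AX)=0$ and $N$ is in $\Gen M$, then $\Hom_A(N,\tau_AX)=0$, and (F1) gives $\Ext^1_A(X,N)=0$. Conversely, let $N\neq 0$ be the image of a homomorphism $M\to\tau_AX$. If the inclusion $N\to\tau_AX$ factored through an injective module, it would extend to the injective hull of $N$, and the extension would be a monomorphism. But $\tau_AX$ has no nonzero injective summand. Hence $\Ext^1_A(X,N)\neq 0$, by (F1).
\end{proof}

For the rest of this section, $M$ is a \emph{faithful} module over an algebra $B$. We put
\[
\cC_M=\{X\in\mod B\mid \Hom_B(M,\tau_BX)=0\}.
\]
This class is closed under finite direct sums and direct summands. As in the introduction, $\cP_M$ consists of the modules $Z$ in $\ind B$ such that every $X$ in $\ind B$ with $\Hom_B(X,Z)\neq 0$ belongs to $\cC_M$. Taking $X=Z$, we see that $\cP_M\subseteq\cC_M$.

\begin{lem}\label{res}
\begin{enumerate}
\item[\rm(i)] Every module $X$ in $\cC_M$ satisfies $\pd_BX\leq 1$.
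\item[\rm(ii)] If $0\to X\to E\to W\to 0$ is exact, with $E$ and $W$ in $\cC_M$, then $X$ is in $\cC_M$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $D(B)$ is in $\Gen M$, we have $\Hom_B(D(B),\tau_BX)=0$, and (F2) applies.

(ii) For $N$ in $\Gen M$, the outer terms of the exact sequence
\[
\Ext^1_B(E,N)\to\Ext^1_B(X,N)\to\Ext^2_B(W,N)
\]
vanish, by Lemma \ref{AS} and (i). So does the middle term, and Lemma \ref{AS} gives the claim.
\end{proof}

The following proposition is the main step of the proof.

\begin{prop}\label{key}
Let $g:Y\to Z$ be a nonzero homomorphism in $\ind B$. If $Z$ belongs to $\cP_M$, then so does $Y$.
\end{prop}

\begin{proof}
We fix $Z$ and use induction on the length of $Y$. Let $f:X\to Y$ be a nonzero homomorphism with $X$ indecomposable, and let $U$ be its image. We have to show that $X$ is in $\cC_M$. If $gf\neq 0$, this holds because $Z$ is in $\cP_M$.

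Assume that $gf=0$. Then $g$ factors through $Y/U$, so $Y/U$ has an indecomposable direct summand $W$ with $\Hom_B(W,Z)\neq 0$. Since $W$ is shorter than $Y$, it belongs to $\cP_M$ by induction. In particular, $W$ is in $\cC_M$ and $\pd_BW\leq 1$.

We have $\Ext^1_B(W,U)\neq 0$. Otherwise the split monomorphism $W\to Y/U$ would lift to a split monomorphism $W\to Y$, which is impossible since $Y$ is indecomposable and longer than $W$. As $\Ext^2_B(W,\Ker f)=0$, the map $\Ext^1_B(W,X)\to\Ext^1_B(W,U)$ is surjective. Hence there is a nonsplit exact sequence
\[
0\longrightarrow X\longrightarrow E\stackrel{p}{\longrightarrow} W\longrightarrow 0 .
\]
The map $p$ is nonzero on every indecomposable direct summand of $E$. Indeed, a summand contained in $\Ker p\cong X$ would be a summand of $\Ker p$, hence equal to it, and the sequence would split. Since $W$ is in $\cP_M$, all indecomposable summands of $E$ are therefore in $\cC_M$. Thus $E$ and $W$ are in $\cC_M$, and so is $X$, by Lemma \ref{res}(ii).
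\end{proof}

\section{\normalsize Preliminaries on tilted algebras}

We need Bongartz's lemma \cite{Bon} and the left-right symmetry of tilting modules \cite{BB}, \cite{HRi1} (see also \cite[Chapter VI]{ASS}, \cite[Chapter 3]{CF}).

\begin{thm}\label{tilt}
Let $B$ be an algebra and $S$ a partial tilting module in $\mod B$.
\begin{enumerate}
\item[\rm(i)] There is an exact sequence $0\to B\to V\to S^d\to 0$ such that $S\oplus V$ is a tilting module. In particular, the number of isomorphism classes of indecomposable summands of $S$ is at most the rank of $K_0(B)$.
\item[\rm(ii)] If $S$ is a tilting module and $H=\End_B(S)$, then $S$ is a tilting left $H$-module, and right multiplication gives an isomorphism $B\to\End_{H^{\op}}(S)^{\op}$.
\end{enumerate}
\end{thm}

The next two statements are essentially known (compare \cite[(4.2)]{Ri} and \cite{L2}). We prove them in the form we need.

\begin{prop}\label{crit}
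Let $S$ be a faithful module over an algebra $B$ such that
\begin{enumerate}
\item[\rm(a)] $\Hom_B(S,\tau_BS)=0$;
\item[\rm(b)] if $X\to Z$ is an irreducible homomorphism in $\ind B$ with $Z$ in $\add S$, then $X$ is in $\add S$ or in $\add\tau_BS$.
\end{enumerate}
Then $S$ is a tilting module and $H=\End_B(S)$ is hereditary.
\end{prop}

\begin{proof}
Decompose $S$ into indecomposable modules, and let $p:E\to S$ be the direct sum of their minimal right almost split homomorphisms. Then $\Ker p\cong\tau_BS$, and (b) gives $E=E'\oplus E''$ with $E'$ in $\add S$ and $E''$ in $\add\tau_BS$. Let $q:E'\to S$ be the restriction of $p$, which is a radical homomorphism. By (F3), composition with $q$ is an isomorphism
\begin{equation}\label{eq}
\Hom_B(X,E')\stackrel{\sim}{\longrightarrow}\rad_B(X,S)\qquad\text{whenever }\Hom_B(X,\tau_BS)=0 .
\end{equation}
By (a), we may take $X=S$. We obtain that $\rad H\cong\Hom_B(S,E')$ is a projective right $H$-module. Hence $H$ is hereditary.

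Further, $S$ is a partial tilting module, by (a), Lemma \ref{res}(i) with $M=S$, and (F2). Take the sequence $0\to B\to V\to S^d\to 0$ of Theorem \ref{tilt}(i). It suffices to show that each indecomposable summand $X$ of $V$ is in $\add S$. Suppose that $X$ is not, so that $\Hom_B(X,S)=\rad_B(X,S)$. Since $\Ext^1_B(S,X)=0$, we have $\Hom_B(X,\tau_BS)=0$ by (F2). By (\ref{eq}), every homomorphism $X\to S$ factors through the radical homomorphism $q$, whose domain is in $\add S$. Therefore
\[
\Hom_B(X,S)=(\rad H)\,\Hom_B(X,S),
\]
and so $\Hom_B(X,S)=0$, because $\rad H$ is nilpotent. Then $X$ lies in the kernel $B$ of $V\to S^d$. But $B$ embeds in some $S^r$ by (F4), so $\Hom_B(X,S)\neq 0$, a contradiction.
\end{proof}

\begin{lem}\label{dual}
Let $S$ be a tilting $B$-module such that $H=\End_B(S)$ is hereditary, and let $M$ be in $\add S$. Put $T=D(S)$ and $I=D\Hom_B(M,S)$. Then $T$ is a tilting module in $\mod H$ with $\End_H(T)\cong B$, the $H$-module $I$ is injective, and $M\cong\Hom_H(T,I)$ in $\mod B$.
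\end{lem}

\begin{proof}
Over a hereditary algebra, the dual of a tilting left module is a tilting right module. Thus the assertions on $T$ follow from Theorem \ref{tilt}(ii). The left $H$-module $\Hom_B(M,S)$ is projective, so $I$ is injective. Finally, we have homomorphisms of right $B$-modules
\[
M\longrightarrow\Hom_{H^{\op}}(\Hom_B(M,S),S)\stackrel{\sim}{\longrightarrow}\Hom_H(T,I),
\]
given by evaluation and by duality. The evaluation map is natural in $M$ and bijective for $M=S$. Hence it is bijective for all $M$ in $\add S$.
\end{proof}

\section{\normalsize Proofs of Theorem \ref{main} and Corollaries \ref{cor1} and \ref{cor2}}

Let $M$ be an $A$-module which is not the middle of a short chain. If $M=0$, we may take for $H=T$ a simple quotient algebra of $A$, and $I=0$. So let $M\neq 0$ and $B=A/\ann_A(M)$. Then $M$ is a faithful $B$-module.

We first check the known fact \cite[Proposition 2.3]{RSS} that the hypothesis passes to $B$. Let $X$ be in $\ind B$ with $\Hom_B(X,M)\neq 0$. Then $\Hom_A(M,\tau_AX)=0$. By Lemma \ref{AS} for $A$, we have $\Ext^1_B(X,N)\subseteq\Ext^1_A(X,N)=0$ for all $N$ in $\Gen M$. By Lemma \ref{AS} for $B$, we get $\Hom_B(M,\tau_BX)=0$. Thus every indecomposable summand of $M$ belongs to the class $\cP_M$ in $\ind B$.

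\begin{prop}\label{slice}
There is a tilting $B$-module $S$ such that $\End_B(S)$ is hereditary and $M$ belongs to $\add S$.
\end{prop}

\begin{proof}
Let $\cS$ be the class of modules in $\cP_M$ which are not isomorphic to $\tau_BL$ for any $L$ in $\cP_M$. We proceed in four steps.

(1) \emph{Every indecomposable summand of $M$ is in $\cS$.} Such a summand is in $\cP_M$. It is not of the form $\tau_BL$ with $L$ in $\cP_M$, because $\Hom_B(M,\tau_BL)=0$ for these $L$.

(2) \emph{$\Hom_B(Z,\tau_BL)=0$ for all $Z$ in $\cS$ and $L$ in $\cP_M$.} Suppose not. Since $\pd_BL\leq 1$, we get $\Ext^1_B(L,Z)\neq 0$ from (F2). Hence $Z$ is not injective, and $\Hom_B(\tau_B^-Z,L)\neq 0$ by (F1). By Proposition \ref{key}, $\tau_B^-Z$ is in $\cP_M$. As $Z\cong\tau_B\tau_B^-Z$, this contradicts the definition of $\cS$.

(3) \emph{If $X\to Z$ is irreducible in $\ind B$ and $Z$ is in $\cS$, then $X$ is in $\cS$ or $X\cong\tau_BL$ with $L$ in $\cS$.} By Proposition \ref{key}, $X$ is in $\cP_M$. If it is not in $\cS$, then $X\cong\tau_BL$ with $L$ in $\cP_M$, and $\Hom_B(Z,L)\neq 0$ by (F3). By (2), $L$ is not of the form $\tau_BL'$ with $L'$ in $\cP_M$. Hence $L$ is in $\cS$.

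(4) By Lemma \ref{res}(i), (2) and (F2), any finite direct sum of modules from $\cS$ is a partial tilting module. So $\cS$ has only finitely many isomorphism classes, by Theorem \ref{tilt}(i). Let $S$ be the direct sum of one module from each of them. By (1), $M$ is in $\add S$, and hence $S$ is faithful. By (2) and (3), $S$ satisfies conditions (a) and (b) of Proposition \ref{crit}, which gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{dual} to the module $S$ of Proposition \ref{slice}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
We may assume $M\neq 0$. Let $S$ be as above and $H=\End_B(S)$. Then $\End_A(M)=\End_B(M)$ is isomorphic to the endomorphism algebra of the projective $H$-module $\Hom_B(S,M)$. So it is Morita equivalent to $eHe$ for an idempotent $e$ of $H$. If $J$ is a right ideal of $eHe$, then $JH$ is projective and generated by $eH$, so it lies in $\add eH$. Hence $J=JHe$ is projective over $eHe$.
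\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Let $M$ be sincere and not the middle of a short chain, and put $J=\ann_A(M)$. By Theorem \ref{main}, it suffices to show that $J=0$. This is \cite[Corollary 3.2]{RSS}, and can be seen as follows. The module $A/J$ embeds in some $M^r$, so each of its indecomposable summands has a nonzero homomorphism to $M$. By Lemma \ref{AS}, $\Ext^1_A(A/J,N)=0$ for all $N$ in $\Gen M$. Thus every homomorphism $J\to N$ extends to $A$, and is therefore zero, since $NJ=0$. By sincerity, every simple module embeds in some such $N$. Hence $J$ has no simple factor module, and $J=0$.
\end{proof}

\section{\normalsize Examples}

The first example illustrates the construction of $S$. The second shows that the passage from $A$ to $A/\ann_A(M)$ is necessary for Proposition \ref{key}.

\medskip
\noindent{\sc Example 5.1.} Let $A$ be the path algebra over a field $K$ of the quiver $1\leftarrow 2\leftarrow\cdots\leftarrow n$. For $i\leq j$, let $[i,j]$ be the uniserial module with socle at $i$ and top at $j$. The modules $[1,j]$ are projective, and $\tau_A[i,j]=[i-1,j-1]$ for $i\geq 2$. Moreover, $\Hom_A([i,j],[k,l])\neq 0$ exactly when $i\leq k\leq j\leq l$.

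Fix $1\leq m<n$ and take the faithful module $M=[1,m]\oplus[1,n]$. Then $[i,j]$ lies outside $\cC_M$ exactly when $2\leq i\leq m+1\leq j$. It follows that $\cP_M$ consists of the modules $[k,l]$ with $k=1$ or $l\leq m$. In particular, $M$ is not the middle of a short chain. The modules $\tau_AL$, with $L$ nonprojective in $\cP_M$, are the $[k,l]$ with $l<m$. Therefore
\[
S=\bigoplus_{k=1}^{m}[k,m]\ \oplus\bigoplus_{l=m+1}^{n}[1,l].
\]

\medskip
\noindent{\sc Example 5.2.} Let $A$ be the path algebra over $K$ of the quiver $1\rightleftarrows 2$ modulo all paths of length two. The indecomposable modules are the simple modules $S(1)$, $S(2)$, which are interchanged by $\tau_A$, and their projective covers $P(1)$, $P(2)$. Take $M=S(1)$. The only $X$ in $\ind A$ with $\Hom_A(M,\tau_AX)\neq 0$ is $S(2)$, and $\Hom_A(S(2),M)=0$. So $M$ is not the middle of a short chain.

However, there are nonzero homomorphisms $S(2)\to P(1)\to M$. Thus the class $\cP_M$, if formed in $\ind A$, would contain $M$ but not $P(1)$. Here $M$ is not faithful, and Theorem \ref{main} holds with $B=H=K$.

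\end{document}
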